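\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\st}{\mathsf t}
\newcommand{\su}{\mathsf u}
\newcommand{\sv}{\mathsf v}

\begin{document}

\title{Sharp Bogomolov--Gieseker type inequalities for the quintic threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the second Chern character of slope semistable sheaves on a smooth quintic threefold by an explicit polygon with infinitely many sides. Each vertex is attained by a stable sheaf, and the bound is optimal on infinitely many intervals of slopes. It follows that the optimal bound has a square root cusp at each integer, and we compute its leading coefficient. The main tool is the Gepner relation in the group of autoequivalences. It also gives a stronger inequality for the third Chern character of Brill--Noether semistable objects.
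\end{abstract}

\maketitle

\section{Introduction}

Which Chern characters occur for semistable sheaves on a given variety? Dr\'ezet and Le Potier \cite{DLP} answered this for $\mathbf P^2$. On a Calabi--Yau threefold, improvements of the Bogomolov inequality lead to Bridgeland stability conditions through the framework of \cite{BMT,BMS}; see \cite{Li,FKLR}.

Let $X\subset\mathbf P^4_{\mathbb C}$ be a smooth quintic with hyperplane class $H$. For $E\in D^b(X)$ put
\[
r=\ch_0(E),\qquad c=\tfrac15H^2\ch_1(E),\qquad e=\tfrac15H\ch_2(E),
\]
and, if $r\neq0$, put $p(E)=(\mu,\xi)=(c/r,e/r)$. The optimal Bogomolov--Gieseker type inequality on $X$ is given by the \emph{Le Potier function}
\[
\Phi(\mu)=\sup\{\xi(F)\mid F\text{ is a torsion free slope semistable sheaf of slope }\mu\},\qquad \mu\in\Q .
\]
The difference $\mu^2/2-\Phi(\mu)$ is non-negative, even and $1$-periodic, so it is enough to consider $0\le\mu\le\frac12$.

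In this range Li \cite[Theorem 1.1]{Li} proved $\Phi(\mu)\le\max\{-\frac\mu2,\frac\mu2-\frac14\}$, with a refinement for $\mu<\frac14$, and deduced that $X$ carries stability conditions. Xu \cite{Xu} lowered the bound for $\mu>\frac5{13}$, which settled a conjecture of Toda \cite{Toda}. There has since been much progress on the existence of stability conditions \cite{Li26}, on inequalities for $\ch_3$ \cite{LLPZ} and on the Gepner point \cite{OAI,ALT}. To our knowledge, the bounds of Li and Xu remain the best published ones for $\Phi$. Both are linear to first order at $\mu=0$.

To state our bound, let $N_k=h^0(\cO_X(k))=\frac56k(k^2+5)$ for $k\ge1$, and consider the points
\[
P_k=\frac{(k,\,-k^2/2)}{N_k-1},\qquad
Q_k=\frac{(k,\,-k^2/2)}{N_k-2},\qquad
W_k=\frac{\bigl(N_k-k-1,\ \frac12((k+1)^2-N_k)\bigr)}{4N_k-N_{k+1}+1}.
\]
From left to right they are
\begin{gather*}
\dots,\ P_2=(\tfrac17,-\tfrac17),\ Q_2=(\tfrac2{13},-\tfrac2{13}),\ P_1=(\tfrac14,-\tfrac18),\ Q_1=(\tfrac13,-\tfrac16),\\
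\dots,\ W_3=(\tfrac{31}{71},-\tfrac{19}{142}),\ W_2=(\tfrac6{13},-\tfrac3{26}),\ W_1=(\tfrac12,-\tfrac1{12}).
\end{gather*}
The $P_k$ and $Q_k$ tend to the origin, and the $W_k$ tend to $Q_1$. Let $f$ be the continuous function on $[0,\frac12]$ whose graph joins consecutive points by line segments.

\begin{Thm}\label{thm:main}
On every smooth quintic threefold, $\Phi(\mu)\le f(\mu)$ for all rational $\mu\in[0,\frac12]$. Equality holds, and is attained by a slope stable sheaf, at each of the points $P_k,Q_k,W_k$ and at every rational slope in the intervals
\[
J_k=\Bigl(\frac{k}{\lambda_k-1},\ \frac{k}{N_k-2}\Bigr],\qquad \lambda_k=\tfrac12\Bigl(N_k+\sqrt{N_k^2-4}\Bigr),\qquad k\ge1 .
\]
On $J_k$ we have $\Phi(\mu)=-k\mu/2$.
\end{Thm}

For example, $\Phi(\mu)=-\mu/2$ for $\frac16(\sqrt{21}-3)<\mu\le\frac13$. The function $f$ is strictly smaller than the bounds of \cite{Li,Xu} except at $\mu=0$ and $\mu=\frac14$. Near an integer slope, the order of magnitude changes.

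\begin{Cor}\label{cor:cusp}
As $\mu\to0$ in $\Q$, we have $\Phi(\mu)=-\sqrt{3|\mu|/10}+O(|\mu|^{3/4})$.
\end{Cor}

The points $P_k$ come from the syzygy bundles of $\cO_X(k)$. Iterating this construction gives further exact values.

\begin{Thm}\label{thm:iter}
Let $k_1,\dots,k_n\ge4$ be integers. Put $E_0=\cO_X$, and let $E_i$ be the kernel of the evaluation map $H^0(E_{i-1}(k_i))\otimes\cO_X\to E_{i-1}(k_i)$. Then $E_n$ is a slope stable bundle and $\xi(E_n)=\Phi(\mu(E_n))$.
\end{Thm}

These results do not determine $\Phi$ at every slope; see Remark \ref{rem:open}. Along the way we strengthen the inequality for $\ch_3$ on which the construction of stability conditions in \cite{Li} rests.

\begin{Thm}\label{thm:BN}
Let $G$ be a Brill--Noether semistable object with slope $\nu=e/c$ in $(-\frac12,\frac12)$. Then $\chi(G)\le3c+2|e|$, that is,
\[
\ch_3(G)\le-\tfrac7{30}H^2\ch_1(G)+\tfrac25|H\ch_2(G)| .
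\]
Equality is attained for $\nu=0$ and for $\nu=\pm\frac16$.
\end{Thm}

The bound in \cite[Proposition 3.1]{Li} is $\frac23(H\ch_2)^2/H^2\ch_1$. For $\nu=0$, its proof gives the coefficient $-\frac1{30}$ in place of $-\frac7{30}$.

\subsection{Organisation and approach}
Let $T=-\otimes\cO_X(1)$, and let $S$ be the spherical twist at $\cO_X$. The statements depend on each other as follows:
\[
(TS)^5\cong[2]\ \Longrightarrow\ \text{Corollary \ref{cor:gepner}}\ \Longrightarrow\ \text{Theorem \ref{thm:BN}}\ \Longrightarrow\ \text{Proposition \ref{prop:third}}\ \Longrightarrow\ \text{Theorem \ref{thm:main}}.
\]
A segment above the graph of $\Phi$ determines a t-structure, and we study how $S$ moves these t-structures. In the last step, $S^{-1}$ turns inequalities for $\ch_3$ at negative slopes into inequalities for both $\ch_2$ and $\ch_3$ at small positive slopes. That step can therefore be repeated.

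Several ideas come from earlier work. Maciocia and Piyaratne \cite{MP} used autoequivalences to prove such inequalities on abelian threefolds. The manuscript \cite{OAI} compares a double tilt with its image under $S$ by Serre duality, as in Lemma \ref{lem:twist}, and combines this with the relation $(TS)^5\cong[2]$ to construct the Gepner point from Xu's inequality. The reduction in Proposition \ref{prop:third} follows \cite[Section 5]{Li}, and the use of universal extensions by $\cO_X$ is modelled on \cite[Section 3]{Li}. We also use two results of \cite{Li} as input, in Lemma \ref{lem:li} and Corollary \ref{cor:gepner}.

Section \ref{sec:back} sets up the t-structures. Section \ref{sec:main} proves the main results, assuming three statements which are established in Sections \ref{sec:gepner} and \ref{sec:BG}.

\section{Background: tilt-stability and t-structures}\label{sec:back}

\subsection{Notations and conventions}
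We write $\cO=\cO_X$ and $\Omega^j=\Omega^j_{\mathbf P^4}|_X$, and $I_x$ for the ideal sheaf of a point. A \emph{(semi)stable sheaf} is a torsion free slope (semi)stable sheaf. The \emph{slopes} of a sheaf are those of its Harder--Narasimhan (HN) factors. Recall that $\mathrm{Pic}\,X=\mathbb ZH$.

The \emph{class} of $E$ is $[E]=(r,c,e,\chi)\in\Q^4$, where $\chi=\chi(E)=\ch_3(E)+\frac{25}6c$. The twist $S$ is an autoequivalence \cite{ST} with exact triangles $R\Gamma(E)\otimes\cO\to E\to SE$. Put $R=S^{-1}[1]$. On classes,
\begin{equation}\label{eq:action}
\begin{gathered}
T(r,c,e,\chi)=(r,\ c+r,\ e+c+\tfrac r2,\ \chi+5e+\tfrac52c+5r),\\
S(r,c,e,\chi)=(r-\chi,c,e,\chi),\qquad R(r,c,e,\chi)=-(r+\chi,c,e,\chi).
\end{gathered}
\end{equation}
In particular $\det R=1$, $R[I_x]=[\cO_x]$ and $R[\cO_x]=-[\cO]-[\cO_x]$.

For a bounded t-structure $\st$ we write $E>\st$ if $E\in D^{\le0}_\st$, and $E\le\st$ if $E\in D^{\ge1}_\st$. Thus the heart consists of the objects with $\st<E\le\st[1]$. We write $\su\le\st$ if $E\le\su$ implies $E\le\st$, or equivalently if $E>\st$ implies $E>\su$. We will use the following criterion:
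\begin{equation}\label{eq:criterion}
\text{if $\st\le\su[1]$ and no $G\ne0$ satisfies $\st<G\le\su$, then $\su\le\st$.}
\end{equation}
Indeed, let $E\le\su$, and take the triangle $G\to E\to E'$ with $G>\st$ and $E'\le\st$. Then $E'[-1]\le\su$, so $G\le\su$ and $G=0$.

For $\beta\in\Q$, let $\sv_\beta$ be the t-structure whose heart $\Coh^\beta$ is generated by the torsion sheaves, the semistable sheaves of slope $>\beta$, and the shifts $F[1]$ of semistable sheaves of slope $\le\beta$. This heart is noetherian \cite[proof of Lemma 3.2.4]{BMT}, and $c_\beta=c-\beta r$ is discrete and non-negative on it. An object with $c_\beta=0$ is an extension of a sheaf of dimension $\le1$ by $F[1]$, where $F$ is zero or semistable of slope $\beta$. In particular it has $r\le0$. The long exact sequence of cohomology sheaves gives the following.

\begin{Lem}\label{lem:sub}
Let $F$ be a semistable sheaf of slope $\mu$. If $\mu>\beta$, each subobject of $F$ in $\Coh^\beta$ is a torsion free sheaf with slopes in $(\beta,\mu]$. If $\mu\le\beta$, each quotient of $F[1]$ in $\Coh^\beta$ is $Q[1]$, for a torsion free sheaf $Q$ with slopes in $[\mu,\beta]$.
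\end{Lem}

A \emph{line} of \emph{gradient} $s$ is a linear form $L=e-sc-br$ with $s,b\in\Q$. We identify it with the line $\xi=s\mu+b$. Suppose that $s\beta+b\ge\Phi(\beta)$. Then $L\ge0$ on the objects of $\Coh^\beta$ with $c_\beta=0$. Hence $L/c_\beta$, with value $+\infty$ when $c_\beta=0$, is a weak slope function. It has HN filtrations, because $\Coh^\beta$ is noetherian and $c_\beta$ is discrete. When $\alpha=s\beta+b>\beta^2/2$, this is tilt-stability $\nu_{\alpha,\beta,H}$ in the notation of \cite{Li}, and we speak of stability \emph{at the point} $(\beta,\alpha)$. An object of $\Coh^0$ is \emph{Brill--Noether semistable} if it is semistable for $\nu=e/c$. This includes the objects so named in \cite{Li}.

Let $\st(L,\beta)$ be the tilt of $\sv_\beta$ at slope $0$. Thus $\sv_\beta\le\st(L,\beta)\le\sv_\beta[1]$, and $E\in\Coh^\beta$ satisfies $E\le\st(L,\beta)$ exactly when all its non-zero subobjects have $c_\beta>0$ and $L\le0$. Looking at the two $\sv_\beta$-cohomology objects of an object $E$ in the heart of $\st(L,\beta)$, we see that
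\begin{equation}\label{eq:pos}
L(E)\ge0;\qquad L(E)=0\Rightarrow c_\beta(E)\le0;\qquad L(E)=c_\beta(E)=0\Rightarrow E\in\Coh^\beta .
\end{equation}
In particular $[E]=0$ forces $E=0$. Moreover, whenever $\sv_\gamma\le\st(L,\beta)\le\sv_\gamma[1]$, the objects of $\Coh^\gamma$ which are $\le\st(L,\beta)$ have $L\le0$ and are closed under subobjects.

\begin{Def}
The segment of a line $L$ over an interval $[\gamma,\beta]$, with $\gamma\le\beta$ rational, is a \emph{chord} if $L(F)\le0$ for every semistable sheaf $F$ with $\gamma\le\mu(F)\le\beta$. It is \emph{strict} if also $L(F)<0$ whenever $\gamma<\mu(F)<\beta$.

For classes $A,B$ of positive rank with $\mu(A)<\mu(B)$, we denote by $AB$ the segment from $p(A)$ to $p(B)$ and by $L_{AB}$ its line. We put $\st_{AB}=\st(L_{AB},\mu(B))$ whenever this is defined.
\end{Def}

By the Bogomolov inequality, $L_{x,y}=e-\frac{x+y}2c+\frac{xy}2r$ gives a strict chord over $[x,y]$ for rational $x\le y$. We put $\st_{x,y}=\st(L_{x,y},y)$, so that $T\st_{x,y}=\st_{x+1,y+1}$.

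\subsection{Comparison lemmas}

\begin{Lem}\label{lem:order}
\begin{enumerate}
\item[(a)] If $L$ gives a strict chord over $[\gamma,\beta]$, then $\st(L,\beta)\le\sv_\gamma[1]$.
\item[(b)] Suppose in addition that $L'$ gives a chord over $[\gamma,\beta']$ with the same left end point, where $\beta'\ge\beta$ and the gradient of $L'$ is at least that of $L$. Then $\st(L,\beta)\le\st(L',\beta')$.
\end{enumerate}
\end{Lem}

The case $\gamma=\beta$ is allowed. So $\st(L,\beta)$ increases when the gradient of $L$ increases and its point over $\beta$ stays fixed. In particular $\st_{x,y}$ increases with $x$ and with $y$.

\begin{proof}
(a) Let $E\in\Coh^\beta$ with $E\le\st(L,\beta)$, and let $F$ be the first HN factor of $\mathcal H^{-1}(E)$. As $F[1]$ is a subobject of $E$, we have $\mu(F)<\beta$ and $L(F)\ge0$. Hence $\mu(F)\le\gamma$, and $E\in\Coh^\gamma$.

(b) Put $\su=\st(L',\beta)$. We have $L'=L-\kappa c_\gamma$ with $\kappa\ge0$. By (a), $c_\gamma\ge0$ on the objects of $\Coh^\beta$ which are $\le\st(L,\beta)$. Therefore $\st(L,\beta)\le\su$.

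By Lemma \ref{lem:sub}, semistable sheaves with slope in $(\beta,\beta']$ are $\le\su$. Hence $\sv_{\beta'}\le\su\le\sv_{\beta'}[1]$. Let $K\ne0$ be a subobject in $\Coh^{\beta'}$ of an object which is $\le\su$. Then $K\le\su$ and $L'(K)\le0$. Also $c_{\beta'}(K)>0$, because the objects of $\Coh^{\beta'}$ with $c_{\beta'}=0$ are $>\su$. Thus $\su\le\st(L',\beta')$.
\end{proof}

\begin{Lem}\label{lem:twist}
Let $q,q'$ be points over $\beta<0<\beta'$. Suppose that the segments from $q$ to the origin and from the origin to $q'$ are chords, and that the gradient of the first is at most that of the second. Let $L,L'$ be lines through $q,q'$ with $L(\cO)>0$ and $L'(\cO)\ge0$. Put $\st=\st(L,\beta)$ and $\st'=\st(L',\beta')$. Then $\cO>\st$, $\cO[1]\le\st'$, and
\[
\st\le S\st',\qquad\text{or equivalently}\qquad R\st\le\st'[1].
\]
\end{Lem}

\begin{proof}
Let $L_0,L_0'$ be the lines of the two chords. Then $L=L_0+\kappa c_\beta$ and $L'=L_0'-\kappa'c_{\beta'}$, with $\kappa>0$ and $\kappa'\ge0$. Lemma \ref{lem:order} gives $\st\le\st(L_0,0)\le\st(L_0',\beta')\le\st'$.

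By Lemma \ref{lem:sub}, the subobjects of $\cO$ in $\Coh^\beta$ have $L_0\le0$. So its quotients have $L>0$ or $c_\beta=0$, and $\cO>\st$. Similarly the quotients of $\cO[1]$ in $\Coh^{\beta'}$ have $L_0'\ge0$, so its subobjects have $L'\le0$. No object with $c_{\beta'}=0$ has a non-zero map to $\cO[1]$. Hence $\cO[1]\le\st'$.

Now let $E>\st'$. By Serre duality, $H^i(E)=\Hom(E,\cO[3-i])^*=0$ for $i\ge2$. So $SE$ is an extension of copies of $\cO[j]$, $j\ge0$, by $E$. Therefore $SE>\st$.
\end{proof}

\begin{Lem}\label{lem:li}
Let $\nu>0$, and let $0\ne G\in\Coh^0$ satisfy $G\le\st_{0,2\nu}$ and $e(G)=\nu c(G)$. Then $G\in\Coh^\nu$, and $G$ is tilt semistable at $(\nu,\nu^2)$. If $\nu=\frac12$, then $\chi(G)\le5c(G)$.
\end{Lem}

By Lemma \ref{lem:order}(b), this applies to Brill--Noether semistable objects of slope $\nu$.

\begin{proof}
Put $L=L_{0,2\nu}$. We have $\sv_{2\nu}\le\st_{0,2\nu}\le\sv_0[1]$. So the subobjects of $G$ in $\Coh^0$ have $L\le0$, and its quotients have $L\ge0$. Hence $\mathcal H^0(G)$ has no slope in $(0,\nu]$, and $G\in\Coh^\nu$. Its non-zero subobjects there are $\le\st_{0,2\nu}$, so they have $L\le0$ and $c_\nu>0$. This is semistability.

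By \cite[Theorem 2.8]{Li}, an object which is tilt semistable at $(\beta,\alpha)$, with $0<\beta<1$ and $\alpha>\beta/2$, satisfies
\[
25(2\alpha-\beta^2)(c^2-2re)+4(H\ch_2^{\beta H})^2-6H^2\ch_1^{\beta H}\ch_3^{\beta H}\ge0 .
\]
By openness of stability and continuity, this holds at $(\frac12,\frac14)$ for the Jordan--H\"older factors of $G$ when $\nu=\frac12$. They have $e=c/2$, and then the left hand side equals $30c_{1/2}(5c-\chi)$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

In this section we assume Theorem \ref{thm:BN} and the following two statements, which are Corollary \ref{cor:gepner} and Proposition \ref{prop:third}. Their proofs do not use the present section.
\begin{gather}
\st_{1,1}\le R\st_{-1,-2/3},\label{eq:gepner}\\
\Phi(\mu)\le f_0(\mu):=\max\{-\tfrac12\mu,\ \tfrac12\mu-\tfrac13,\ \tfrac32\mu-1\}\qquad(0\le\mu\le1).\label{eq:third}
\end{gather}
Put $\omega_j=[\Omega^j(j)]$. Thus $\omega_0=[\cO]$, $\omega_4=[\cO(-1)]$, and
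\[
\omega_1=(4,-1,-\tfrac12,-5),\qquad\omega_2=(6,-3,-\tfrac12,-10),\qquad\omega_3=(4,-3,\tfrac12,-10).
\]
We have $R\omega_j=T\omega_{j-1}$ for $1\le j\le4$. The points $p(T\omega_j)$ lie on the graph of the convex function $f_0$. So $\omega_i\omega_j$ is a chord for $i>j$, and it is strict unless $(i,j)$ is $(4,3)$ or $(1,0)$.

\subsection{Good triples}

\begin{Def}
A triple $(A,B,C)$ of classes of positive rank is \emph{convex} if $\mu(A)<\mu(B)<\mu(C)$ and $L_{AB}(C)>0$. Given the order of the slopes, the last condition is equivalent to $\det(A,B,C,[\cO_x])>0$. Let $d_{ABC}$ be the linear form which vanishes on $A,B,C$ and equals $-1$ on $[\cO_x]$. A convex triple is \emph{good} if $AB$ and $BC$ are strict chords and
\[
d_{ABC}(G)\ge0\quad\text{whenever}\quad\st_{AB}<G\le\st_{BC}.
\]
A \emph{good chain} is a sequence of classes in which every three consecutive terms form a good triple.
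\end{Def}

These notions are invariant under $T$.

\begin{Lem}\label{lem:good}
Let $-\frac12\le s_1<s_2\le\frac12$, and let $\cO C$ be a strict chord of gradient $s_2$ with $\mu(C)\le1$. Suppose that $a+bs_i\ge3+2|s_i|$ for $i=1,2$, and that $a+b/2\ge5$ if $s_2=\frac12$. Then $\chi\le ac+be$ on every $G$ with $\st(e-s_1c,0)<G\le\st_{\cO C}$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:order}, $G\in\Coh^0$ and $G\le\st_{0,1}$. Its subobjects have $e\le s_2c$. Consider its HN factors for $\nu$. A factor of infinite slope is a subobject, so it has $c=e=0$, and $\chi\le0$ by Lemma \ref{lem:li}. The other factors have slopes in $(s_1,s_2]$. Apply Theorem \ref{thm:BN} to them, or Lemma \ref{lem:li} if the slope is $\frac12$.
\end{proof}

Consequently the following triples $(A,[\cO],C)$ are good.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
A&C&d_{A\cO C}\\\hline
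\omega_4&T\omega_0&5c-\chi\\
\omega_4+[\cO_x]&T\omega_0&\frac92c+e-\chi\\
\omega_4&T\omega_2&\frac52c-5e-\chi
\end{array}
\qquad
\begin{array}{c|c|c}
A&C&d_{A\cO C}\\\hline
\omega_4+[\cO_x]&T\omega_2&3c-2e-\chi\\
\omega_4&T\omega_1&\frac{15}4c-\frac52e-\chi\\
\omega_3&T\omega_0&\frac{15}4c+\frac52e-\chi
\end{array}
\end{equation}

\subsection{Twisting good chains}
For a class $A$ we write $A'=RA$. The points $p(A)$, $p(\cO)$ and $p(A')$ are collinear. The next lemma is the inductive step.

\begin{Lem}\label{lem:step}
Let $(A,B,C)$ and $(A',B',C')$ be convex, with $\mu(C)<0<\mu(A')$. Suppose that $AB$ is a strict chord, that $B\cO$ and $\cO B'$ are chords, and that $L_{AB}(\cO)>0$. Put $\st=\st_{AB}$ and $\st'=\st_{A'B'}$.
\begin{enumerate}
\item[(a)] Let $\su\le\sv_{\mu(B)}[1]$ be a t-structure with $\st'\le R\su$. If $d_{ABC}(G)\ge0$ whenever $\st<G\le\su$, then $\st'\le R\st$.
\item[(b)] If $\st'\le R\st$, then $\cO A'$ is a chord and $A'B'$ is a strict chord.
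\item[(c)] Suppose that $(A,B,C)$ is good, that $B'C'$ is a strict chord and that $\st_{B'C'}\le R\st_{BC}$. Then $\st'\le R\st$ and $(A',B',C')$ is good.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $L=L_{AB}$, $L'=L_{A'B'}$, $\beta=\mu(B)$ and $\beta'=\mu(B')$. The t-structure $\st'$ is defined because $\cO B'$ is a chord. The gradient of $A\cO$ is less than that of $B\cO$, so $L'(\cO)>0$. Lemma \ref{lem:twist} gives $\cO>\st$ and $R\st\le\st'[1]$. For an object $G$, write
\[
[G]=xC+yB+zA-d[\cO_x],\qquad d=d_{ABC}(G).
\]
Since $R[\cO_x]=-[\cO]-[\cO_x]$, we have
\begin{equation}\label{eq:key}
L(G)=xL(C),\qquad L'(RG)=xL'(C')+dL'(\cO),
\end{equation}
and the numbers $L(C)$, $L'(C')$, $L'(\cO)$ are positive.

(a) By \eqref{eq:criterion}, it suffices to show that $G>\st$ and $RG\le\st'$ imply $G=0$. Such a $G$ is $\le\su$. So $d\ge0$, $G\in\Coh^\beta$ and $x\ge0$. Moreover $RG>R\st\ge R\su[-1]\ge\st'[-1]$, so $RG[1]$ is in the heart of $\st'$. Hence $L'(RG)\le0$, and \eqref{eq:key} gives $x=d=0$.

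By \eqref{eq:pos} we get $c_\beta(G)=0$. Thus $z=0$ and $r(G)\le0$, that is, $y\le0$. The object $RG[1]$ has class $-yB'$, so \eqref{eq:pos} for $\st'$ gives $y\ge0$. Therefore $[G]=0$ and $G=0$.

(b) Let $L_0=L_{A\cO}=L_{\cO A'}$ and $\st_0=\st(L_0,0)$. By convexity $A\cO$ is a chord, so $\st\le\st_0$. Also $L_0-L'$ is a positive multiple of $c_{\mu(A')}$.

Suppose that $F$ is semistable, with $0<\mu(F)\le\mu(A')$ and $L_0(F)>0$. It has a subobject $K>\st_0$ in $\Coh^0$ with $L_0(K)>0$. By Lemma \ref{lem:sub}, $K$ is a sheaf with slopes in $(0,\mu(A')]$. Form the universal extension
\[
0\to\cO\otimes\Ext^1(K,\cO)^*\to\widetilde K\to K\to0 .
\]
Then $\widetilde K>\st$. As $\Hom(K,\cO)=H^1(\cO)=0$, we have $\Hom(\widetilde K,\cO)=\Ext^1(\widetilde K,\cO)=0$. By Serre duality $H^2(\widetilde K)=H^3(\widetilde K)=0$, so $S\widetilde K>\st$. This means $\widetilde K[1]>R\st\ge\st'$. Since $\widetilde K[1]\in\Coh^{\beta'}$, we get $L'(\widetilde K)\le0$. But $L'(\cO)>0$ and $L'(K)\ge L_0(K)>0$. This contradiction shows that $\cO A'$ is a chord.

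Suppose next that $F$ is semistable, with $\mu(A')<\mu(F)<\beta'$ and $L'(F)\ge0$. Then $F[1]$ has a non-zero quotient $Q[1]\le\st'$ in $\Coh^{\beta'}$. The sheaf $Q$ has slopes $>\mu(A')$ and $L'(Q)\ge0$, so $L_0(Q)>0$.

On the other hand, $SQ=R^{-1}Q[1]\le\st\le\st_0$. The object $\cO[1]$ is in the heart of $\st_0$. The triangle defining $SQ$ therefore shows that the $\st_0$-cohomology of $Q$ in degree $0$ is a quotient of a sum of copies of $\cO[1]$, and so has $L_0=0$. As $Q\in\Coh^0$, its only other $\st_0$-cohomology is in degree $1$. Thus $L_0(Q)\le0$, a contradiction. So $A'B'$ is a strict chord.

(c) By Lemma \ref{lem:order}, $\st'\le\st_{B'C'}$ and $\st\le\st_{BC}\le\sv_\beta[1]$. So (a) applies with $\su=\st_{BC}$, and then (b) applies.

Let $\st'<RG\le\st_{B'C'}$. Then $\st[-1]<G\le\st_{BC}$. Take the triangle $G_1\to G\to G_2$ with $G_1>\st$ and $G_2\le\st$. We have $G_1\le\st_{BC}$, so $d_{ABC}(G_1)\ge0$. Next, $\st[-1]<G_2\le\st$ gives $L(G_2)\le0$. Both $RG$ and $RG_1[1]$ are $>\st'$, so $\st'<RG_2\le R\st\le\st'[1]$ and $L'(RG_2)\ge0$. By \eqref{eq:key}, $d_{ABC}(G_2)\ge0$. Hence $d_{ABC}(G)\ge0$. Finally, $\det R=1$ gives
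\begin{equation}\label{eq:d}
d_{A'B'C'}\circ R=\frac{\det(A,B,C,[\cO_x])}{\det(A',B',C',[\cO_x])}\;d_{ABC},
\end{equation}
and the factor is positive.
\end{proof}

The induction starts from one of three chords.

\begin{Lem}\label{lem:base}
If $(A,B)$ is $(\omega_4,\omega_1)$, $(\omega_4,\omega_2)$ or $(\omega_3,\omega_1)$, then $\st_{A'B'}\le R\st_{AB}$.
\end{Lem}

\begin{proof}
Write $\st^{ij}$ and $\su^{ij}$ for the t-structures of the chords $\omega_i\omega_j$ and $\omega_i'\omega_j'$. The line of $\omega_4\omega_1$ is $L_{-1,-2/3}$. So Lemma \ref{lem:order} and \eqref{eq:gepner} give
\[
\su^{41}\le\st_{1,1}\le R\st_{-1,-2/3}\le R\st^{41}.
\]

For the second pair, apply Lemma \ref{lem:step}(a) to $(\omega_4,\omega_2,\omega_1)$ with $\su=\st^{41}$. We have $\su^{42}\le\su^{41}\le R\su$. The form $d$ of this triple is $(\frac{10}3c-\chi)\circ T$. It has the required sign by Lemma \ref{lem:good}, with $s_1=-\frac16$ and $C=T\omega_1$.

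For the third pair, Lemma \ref{lem:twist} gives $R\st^{31}\le\su^{31}[1]$, so we may use \eqref{eq:criterion}. Suppose that $G\ne0$, $G>\st^{31}$ and $RG\le\su^{31}$. As $\st^{31}\ge\st^{41}$, we have $RG>\su^{41}$. Thus $E=T^{-1}RG$ lies in $\Coh^0$, and its HN slopes for $\nu$ lie in $(-\frac16,\frac16]$. Also $RG\le\sv_1[1]\le\su^{41}[1]$, so $G\le\st^{31}[1]$. By \eqref{eq:pos}, \eqref{eq:action} and Theorem \ref{thm:BN},
\[
0\le L_{\omega_3\omega_1}(G)=\tfrac14\bigl(\chi+e-\tfrac72c\bigr)(E),\qquad \chi(E)\le\tfrac{10}3c(E),\qquad e(E)\le\tfrac16c(E).
\]
So all three are equalities, and $[E]=-z\omega_2+y\omega_0$ with $z=c(E)/3>0$. Then $[G]=-z\omega_3+y\omega_1$ has $c_{-1/4}>0$. This contradicts \eqref{eq:pos}.
\end{proof}

\begin{Prop}\label{prop:chain}
Let $A_n,\dots,A_1,A_0$ be a good chain such that $(A_1,A_0)$ is one of the pairs in Lemma \ref{lem:base}. Suppose that $d_{ABC}([I_x])<0$ for all consecutive terms $A,B,C$. Then $A_n',\dots,A_0'$ is a good chain. For $i\ge1$, the segment $A_i\cO$ is a strict chord and $\cO A_i'$ is a chord.
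\end{Prop}

\begin{proof}
The points of $A_n,\dots,A_0,[\cO]$ form a strictly convex polygonal line whose sides are chords. This gives the claim on $A_i\cO$, and shows that $L_{A_{i+1}A_i}(\cO)>0$. It also shows that $u_i=-e(A_i)/c(A_i)=-e(A_i')/c(A_i')$ increases strictly with $i$.

We have $c(A_i')>0$. Put $h_i=r(A_i')/c(A_i')$; then $0<h_0<h_1$ for each of the three pairs. For consecutive terms,
\[
\det(A',B',C',[\cO_x])=\det(A,B,C,[I_x])=-d_{ABC}([I_x])\det(A,B,C,[\cO_x])>0 .
\]
This says that $h_i$ is a strictly convex function of $u_i$. Hence $h_i$ is positive and increases with $i$. So the $A_i'$ have positive rank, and their consecutive triples are convex.

By \eqref{eq:third}, $\cO A_1'$ is a chord and $A_1'A_0'$ is a strict chord. Starting from Lemma \ref{lem:base}, apply parts (c) and (b) of Lemma \ref{lem:step} to $(A_{i+1},A_i,A_{i-1})$ for $i=1,\dots,n-1$.
\end{proof}

\subsection{Extremal sheaves}
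Let $A$ be a vector bundle and $U,V\ne0$ vector spaces. A map $\varphi\colon A\otimes U\to\cO\otimes V$ is a representation of the Kronecker quiver with $N=\dim\Hom(A,\cO)$ arrows. It is \emph{stable} if every non-zero proper quotient $(U_1,V_1)$ has $\dim V_1\dim U<\dim V\dim U_1$. The universal map, with dimensions $(1,N)$, is stable. Stable maps also exist for all coprime dimensions $(a,b)$ with $a^2+b^2<Nab$; see \cite{Kac,King}.

\begin{Lem}\label{lem:exist}
Let $A$ be a stable bundle of negative slope and let $\varphi$ be stable. Suppose that $B=\dim V\,[\cO]-\dim U\,[A]$ has positive rank, that $A\cO$ is a strict chord and that $\cO B$ is a chord. Then the cokernel of $\varphi$ has a stable quotient with the same $r,c,e$ as $B$.
\end{Lem}

\begin{proof}
Let $I$ be the image and $F$ the cokernel of $\varphi$. Since the slopes of $I$ are $\ge\mu(A)$, we have $c(F)\le c(B)$ and $r(F)\ge r(B)$. Let $F_1$ be a stable quotient of $F$ of minimal slope, so that $0\le\mu(F_1)\le\mu(B)$. Put $K=\ker(\cO\otimes V\to F_1)$. The sheaf $K/I=\ker(F\to F_1)$ has no quotient of negative slope. So the slopes of $K$ lie in $[\mu(A),0]$.

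Let $L=L_{A\cO}=L_{\cO B}$. The numbers $L(K)$ and $L(F_1)$ are $\le0$ and have sum $0$, so both vanish. By strictness, the only slopes of $K$ are $0$ and $\mu(A)$.

The part $K_0$ of slope $0$ is saturated in $\cO\otimes V$, so it equals $\cO\otimes V_0$ for a subspace $V_0$. The cokernel of $A\otimes U\to K/K_0$ is a quotient of $K/I$, so it has $c\ge0$. Comparing degrees, it has rank $0$, and the kernel is zero or a saturated subsheaf of slope $\mu(A)$. As $A$ is stable, this kernel is $A\otimes U_0$ for a subspace $U_0$.

Thus $(U_0,V_0)$ is a subrepresentation, and $F_1$ has the rank and degree of
\[
\dim(V/V_0)[\cO]-\dim(U/U_0)[A].
\]
Since $\mu(F_1)\le\mu(B)$, the stability of $\varphi$ forces $U_0=V_0=0$. Together with $L(F_1)=0$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $A_0=\omega_2$, and for $k\ge1$ put $A_k=[\cO(-k)]$ and $A_k^+=A_k+[\cO_x]$. By \eqref{eq:table}, for $k\ge2$ the sequences
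\[
A_k,A_{k-1},\dots,A_0\qquad\text{and}\qquad A_k^+,A_{k-1},\dots,A_0
\]
are good chains. For a triple with middle term $A_j$, the number $d([I_x])$ is
\[
-4\ \text{ or }\ -2\quad(j=1),\qquad 5j+1-N_j\ \text{ or }\ \tfrac12j(j+9)+1-N_j\quad(j\ge2).
\]
These are negative, so Proposition \ref{prop:chain} applies. We have $p(RA_k)=P_k$ and $p(RA_k^+)=Q_k$. So for $k\ge2$ the segment $Q_kP_{k-1}$ is a strict chord. The segment from the origin to $Q_k$, which contains $P_k$, is a chord; for $k=1$ this is part of \eqref{eq:third}. Hence $\Phi\le f$ on $[0,\frac13]$.

The proposition also shows that the classes $B_k=T^{-1}RA_k$ form a good chain, which ends with $(B_1,B_0)=(\omega_3,\omega_1)$. By \eqref{eq:d}, the sign of $d_{B_{j+1}B_jB_{j-1}}([I_x])$ is that of $d_{A_{j+1}A_jA_{j-1}}$ on the class
\[
R^{-1}T[I_x]=4[\cO]-[\cO(1)]+[\cO_x].
\]
The latter value is $-1$ for $j=1$, and $-1-\frac52j(j+1)(j-2)$ for $j\ge2$. So the proposition applies again. For $k\ge1$ we have $B_k=N_kA_1-A_{k+1}$, and hence $p(RB_k)=W_k$. Therefore each $W_{k+1}W_k$ is a strict chord, and $\Phi\le f$ on $(\frac13,\frac12]$.

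For the equalities, apply Lemma \ref{lem:exist} with $A=\cO(-k)$. The universal map shows that the bundle $F_k=\mathrm{coker}(\cO(-k)\to\cO^{N_k})$ is stable, and $p(F_k)=P_k$. For rational $\mu\in J_k$, write $1+k/\mu=b/a$ in lowest terms. Then $N_k-1\le b/a<\lambda_k$, so $a^2+b^2<N_kab$. We obtain a stable sheaf at the point $(\mu,-k\mu/2)$, and this includes $Q_k$.

Finally take $A=F_k(-1)$, which has class $B_k$. The multiplication $H^0(\cO(k))\otimes H^0(\cO(1))\to H^0(\cO(k+1))$ is surjective, so $\dim\Hom(A,\cO)=5N_k-N_{k+1}=-\chi(A)$. The universal map thus has $B=RB_k$, and gives a stable sheaf at $W_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cusp}]
We may assume $\mu>0$. Put $\mu_k=k/(N_k-1)=\frac6{5k^2}+O(k^{-4})$, and choose $k$ with $\mu_{k-1}\le\mu<\mu_{k-2}$. Then $k=\sqrt{6/(5\mu)}+O(1)$. Theorem \ref{thm:main} gives
\[
\Phi(\mu)\le-(k-2)\mu/2=-\sqrt{3\mu/10}+O(\mu).
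\]

For the lower bound, note that $\delta(\mu)=\mu^2/2-\Phi(\mu)$ is subadditive, because reflexive tensor products of semistable sheaves are semistable. Choose a rational $\mu'$ in the interior of $J_k$. Then $0<\mu-\mu'=O(\mu^{3/2})$. Subtract from $\mu-\mu'$ the largest $\mu_j$ not exceeding it, and repeat. Since $\mu_j>\mu_{j-1}/2$, each step at least halves the remainder. After finitely many steps, the remainder can be added to $\mu'$ without leaving $J_k$. Thus $\mu=\mu''+\sum_i\mu_{j_i}$, with $\mu''\in J_k$ and $\mu_{j_i}=O(2^{-i}\mu^{3/2})$. By Theorem \ref{thm:main}, $\delta(\mu_j)=O(\sqrt{\mu_j})$ and $\delta(\mu'')=\sqrt{3\mu/10}+O(\mu)$. Hence $\delta(\mu)\le\sqrt{3\mu/10}+O(\mu^{3/4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iter}]
The sheaf $\cO$ is $4$-regular. If $E_{i-1}$ is $4$-regular, then $E_{i-1}(k_i)$ is globally generated, has no higher cohomology, and has surjective multiplication maps. It follows that $H^1(E_i(3))=H^2(E_i(2))=H^3(E_i(1))=0$. So each $E_i$ is a $4$-regular bundle, and $[E_i^\vee]=R[E_{i-1}^\vee(-k_i)]$.

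Call a good chain \emph{positive} if $d_{ABC}(D)<0$ for all consecutive terms $A,B,C,D$. We prove by induction that $E_i$ is stable, and that $[E_i^\vee]$ is the first term of a positive chain which ends with $[\cO(1)],[\cO(2)],\dots$. This proves the theorem, since $p(E_i^\vee)$ is then an end point of a chord. For $i=0$ take the line bundles.

Twist the chain for $E_{i-1}$ by $-k_i$, delete the terms after $[\cO(-1)]$, and append $\omega_1$. The new chain is good by \eqref{eq:table}. It is positive because $(5c-\chi)(T^2\omega_1)=-5$. Its last triple has $d([I_x])=-\frac32$. For consecutive terms,
\[
d_{ABC}=d_{BCD}+\frac{d_{ABC}(D)}{L_{BC}(D)}\,L_{BC},\qquad L_{BC}([I_x])=L_{BC}(\cO)>0 .
\]
So all its triples have $d([I_x])<0$.

By Proposition \ref{prop:chain} and \eqref{eq:d}, its image under $R$ is a positive chain. This image starts with $[E_i^\vee]$ and ends with $R[\cO(-2)],T\omega_3,[\cO(1)]$. Append $[\cO(2)],[\cO(3)],\dots$. The result is good by \eqref{eq:table}. It is positive because, by \eqref{eq:d} and \eqref{eq:table}, the two conditions at the junction reduce to
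\[
\bigl(\tfrac{15}4c-\tfrac52e-\chi\bigr)\bigl(15[\cO(1)]-[\cO(3)]\bigr)=-\tfrac52<0,\qquad
\bigl(\tfrac{15}4c+\tfrac52e-\chi\bigr)\bigl([\cO(2)]\bigr)=-\tfrac52<0 .
\]
Lemma \ref{lem:exist}, applied to the universal map from $E_{i-1}^\vee(-k_i)$, shows that $E_i^\vee$ is stable.
\end{proof}

\section{The Gepner relation}\label{sec:gepner}

Put $g=TS$. On a smooth quintic threefold there is an isomorphism of functors $g^5\cong[2]$; see \cite{CK}, or \cite[Proposition 5.8 and Remark 5.12]{BFK}. We use it to bound how far $g^2$ can move an object. Let $\cF$ be the class of objects $G$ with $G\le\st_{y,y}$ for all rational $y>0$.

\begin{Prop}\label{prop:gepner}
We have $g^2\cF\subset\cF[1]$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:twist}, $\st_{x,x}\le g\st_{y,y}$ whenever $x<1$ and $y>0$. That is, for such $x,y$,
\begin{equation}\label{eq:mono}
E>\st_{y,y}\ \Rightarrow\ gE>\st_{x,x},\qquad\qquad E\le\st_{x,x}\ \Rightarrow\ g^{-1}E\in\cF .
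\end{equation}
Let $G\in\cF$, and fix a rational $\varepsilon\in(0,1)$. Take the triangle $E[1]\to g^2G\to E'[1]$ with $E>\st_{\varepsilon,\varepsilon}$ and $E'\le\st_{\varepsilon,\varepsilon}$. We must show that $E=0$.

The triangle $g^{-2}E'\to g^{-2}E[1]\to G$ and \eqref{eq:mono} give $g^{-2}E[1]\in\cF$. Since $g^5\cong[2]$, this means $g^3E\in\cF[1]$. By \eqref{eq:mono} again, $g^jE\in\cF[1]$ for all $j\le3$. Therefore $E$ is in the heart of $\st_{\varepsilon,\varepsilon}$, and $gE$, $g^2E$, $g^3E$ are in the heart of $\st_{x,x}$ for every $x\in(0,1)$.

Put $M=g^2E$ and $[M]=(r,c,e,\chi)$. Letting $x$ tend to $0$ and to $1$ in \eqref{eq:pos}, we get
\begin{equation}\label{eq:two}
L_{0,0}(gM)=e+c+\tfrac12(r-\chi)\ge0,\qquad L_{1,1}(g^{-1}M)=\tfrac12(\chi-r)-\tfrac32e-\tfrac34c\ge0 .
\end{equation}

We need a third inequality. For $n\in\mathbb Z$, let $\rho^i_n(K)\ge0$ be the value of $L_{n,n+1}$ on the $i$-th cohomology object of $K$ for $\st_{n,n+1}$. For $n=-1$ and $n=0$, the heart contains $\cO[1]$ and $\cO[2]$ respectively, and $L_{n,n+1}(\cO)=0$. The objects of the heart with $L_{n,n+1}=0$ form a Serre subcategory. So the triangle defining $S$ gives $\rho_n^i(SK)=\rho^i_n(K)$ for these $n$. Hence
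\[
\rho^i_{-1}(g^{-1}M)=\rho^i_0(M)=\rho^i_1(gM).
\]
The first number vanishes for $i>0$, since $g^{-1}M>\st_{-1,0}$. The last vanishes for $i<0$, since $gM\le\st_{1,2}[1]$. Thus $e-\frac12c=L_{0,1}(M)=\rho^0_0(M)\ge0$.

The two quantities in \eqref{eq:two} add up to $-\frac12(e-\frac12c)$. So all three inequalities are equalities, and
\[
[M]=a(1,1,\tfrac12,4)+b(1,0,0,1)
\]
for some $a,b\in\Q$. By \eqref{eq:action}, the values of $2L_{\varepsilon,\varepsilon}$ on $gM$, $g^{-1}M$ and $E$ are
\[
a\varepsilon(4-3\varepsilon),\qquad b(1-\varepsilon)(1+3\varepsilon),\qquad-a\varepsilon^2-b\varepsilon(4-3\varepsilon).
\]
All three are non-negative, so $a=b=0$. Hence $[E]=0$, and $E=0$ by \eqref{eq:pos}.
\end{proof}

\begin{Cor}\label{cor:gepner}
We have $\st_{1,1}\le R\st_{-1,-2/3}$.
\end{Cor}

\begin{proof}
The bundle $\Omega^1(1)\subset\cO^5$ has $c=-1$ and no sections. A saturated subsheaf of $\cO^5$ of slope $0$ is trivial, so $\Omega^1(1)$ is stable. By \cite[Theorem 1.1]{Li}, $\Phi(\mu)\le\frac\mu2-\frac14\le\frac\mu6$ for $\frac13\le\mu\le\frac34$. Lemma \ref{lem:sub} then gives $\Omega^1(2)\le\st_{0,1/3}$.

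The claim is that $G\le\st_{0,0}$ implies $gTG\le\st_{0,1/3}[1]$. By Proposition \ref{prop:gepner}, $g^2G\le\st_{y,y}[1]\le\st_{y,1/3}[1]$ for $0<y<\frac13$. The $\st_{y,1/3}$ are all tilts of $\sv_{1/3}$, so letting $y\to0$ gives $g^2G\le\st_{0,1/3}[1]$. Applying $gT$ to the triangle defining $SG$, we get
\[
R\Gamma(G)\otimes\Omega^1(2)[1]\to gTG\to g^2G .
\]
As $\cO[1]>\st_{0,0}$, we have $H^i(G)=0$ for $i<0$. So the first term is also $\le\st_{0,1/3}[1]$.
\end{proof}

\section{Inequalities for Brill--Noether semistable objects and for sheaves}\label{sec:BG}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:BN}]
We first show that
\begin{equation}\label{eq:half}
\st_{-1,y}<G\le\st_{0,0}\ \text{ for some }y\in(-1,0]\quad\Longrightarrow\quad\chi(G)\le3c(G)-2e(G).
\end{equation}
Indeed, $\st_{0,y+1}<TG\le\st_{1,1}$. By Lemma \ref{lem:twist} and Corollary \ref{cor:gepner}, $STG$ is in the heart of $\st_{-1,-2/3}$. Hence
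\[
0\le L_{-1,-2/3}(STG)=\tfrac13(3c-2e-\chi)(G).
\]
Taking $y=0$ proves the inequality for $-\frac12<\nu\le0$.

Let $0<\nu<\frac12$. By Lemma \ref{lem:li}, $G$ is tilt semistable at $(\nu,\nu^2)$, with finite slope. By \cite[Proposition 5.1.3]{BMT}, the derived dual fits into a triangle $\overline G\to G^\vee[1]\to Z[-1]$, where $Z$ is a zero-dimensional sheaf and $\overline G\in\Coh^{-\nu}$ is tilt semistable at $(-\nu,\nu^2)$. We have
\[
c(\overline G)=c(G),\qquad e(\overline G)=-e(G),\qquad\chi(\overline G)\ge\chi(G).
\]
Since $L_{-2\nu,0}(\overline G)=0$, Lemma \ref{lem:order} gives $\overline G\le\st(L_{-2\nu,0},-\nu)\le\st_{-2\nu,0}\le\st_{0,0}$. The line $L$ through $(-1,\frac12)$ and $(-\nu,\nu^2)$ has gradient $<-\nu$. So $\overline G>\st(L,-\nu)\ge\st_{-1,-\nu}$. Now apply \eqref{eq:half} to $\overline G$.
\end{proof}

\begin{Prop}\label{prop:third}
For $0\le\mu\le1$ we have $\Phi(\mu)\le f_0(\mu)=\max\{-\frac12\mu,\frac12\mu-\frac13,\frac32\mu-1\}$.
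\end{Prop}

\begin{proof}
The region $\mathcal C=\{0<\mu<1,\ \xi>f_0(\mu)\}$ is convex. It is invariant under $(\mu,\xi)\mapsto(1-\mu,\eta)$, where $\eta=\xi-\mu+\frac12$. Suppose that it contains the point of a semistable sheaf, and hence that of a stable sheaf.

We use two standard facts \cite[Lemma 2.7 and Corollaries 3.10, 3.11]{BMS}. First, a stable sheaf of positive slope is tilt stable at $(0,\alpha)$ for $\alpha\gg0$; conversely, an object of $\Coh^0$ of positive rank with this property is a semistable sheaf. Second, the discriminant $c^2-2re\in\frac15\mathbb Z$ is non-negative on tilt semistable objects, and when a tilt stable object of finite slope becomes strictly semistable, its Jordan--H\"older factors have smaller discriminant.

Consider the objects $E\in\Coh^0$ with $p(E)\in\mathcal C$ which are tilt stable at some $(0,\alpha)$, $\alpha>0$. Call $E$ \emph{minimal} if its discriminant is least among them. A minimal $E$ is tilt stable for all $\alpha>0$. Otherwise it becomes strictly semistable at some $(0,\alpha_0)$. A Jordan--H\"older factor with the largest $r/c$ then lies on the segment from $(0,\alpha_0)$ to $p(E)$, hence in $\mathcal C$, and this contradicts minimality. So a minimal $E$ is a semistable sheaf, and it is Brill--Noether semistable.

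Let $F$ be the double dual of a slope stable factor of a minimal $E$ with the largest $\xi$, and let $F^*$ be its dual sheaf. Then $F$ and $F^*(1)$ are minimal too. Their Brill--Noether slopes lie in $(-\frac12,\frac12)$. Since $F$ is reflexive, its derived dual differs from $F^*$ only by a zero-dimensional sheaf in degree $1$. Therefore
\[
\chi(F)+\chi(F^*(1))\ge\chi(F)-\chi(F(-1))=r(F)\bigl(5\xi-\tfrac52\mu+5\bigr),
\]
where $(\mu,\xi)=p(F)$. By Theorem \ref{thm:BN}, the left hand side is at most $r(F)(3+2|\xi|+2|\eta|)$. Rearranging,
\[
\bigl(\tfrac52\xi-2|\xi|\bigr)+\bigl(\tfrac52\eta-2|\eta|\bigr)\le-\tfrac34 .
\]
The left hand side here is at least $\frac92\min\{0,\xi,\eta,\xi+\eta\}$. On $\mathcal C$, each of $\xi$, $\eta$ and $\xi+\eta$ exceeds $-\frac16$. This is a contradiction.
\end{proof}

\begin{proof}[The cases of equality in Theorem \ref{thm:BN}]
The sheaves $\Omega^2(3)$, $\ker(\cO(1)^4\to I_x(2))$ and $\Omega^1(2)$ have classes
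\[
(6,3,-\tfrac12,10),\qquad(3,2,0,6),\qquad(4,3,\tfrac12,10).
\]
The last two are stable by the argument in Corollary \ref{cor:gepner}, and the first is semistable because $\Omega^1$ is. Their points lie on the graph of $f_0$. So they are Brill--Noether semistable, by Lemma \ref{lem:sub} and Proposition \ref{prop:third}. All three satisfy $\chi=3c+2|e|$.
\end{proof}

\begin{Rem}[The remaining slopes]\label{rem:open}
The sides $Q_kP_{k-1}$ and $W_{k+1}W_k$ of our polygon are strict chords, so no semistable sheaf lies in their interiors. For $n\ge2$, Theorem \ref{thm:iter} computes $\Phi$ at infinitely many slopes under the sides $Q_kP_{k-1}$ with $k\ge4$. We have not determined $\Phi$ at the other slopes under these sides. We expect the whole graph to lie in the closure of the lines spanned by pairs of classes in the orbit of $[\cO]$ under $S$ and $T$, as the intervals $J_k$ do. We have no proof of this.
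\end{Rem}

\end{document}
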